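\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lemma}[The]{Lemma}
\theoremstyle{remark}
\newtheorem{Rk}[The]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LU}{\mathrm{LU}}
\newcommand{\Xb}{\overline{X}}
\DeclareMathOperator{\capa}{cap}

\title{\normalsize\textbf{A DIRECT PROOF OF THE SHARP LOCAL UNIQUENESS BOUNDS\\ FOR RANDOM INTERLACEMENTS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prévost estimated the probability that local uniqueness fails for the interlacement set, uniformly in the low-intensity regime. He found the exact constant in the exponent on $\Z^3$, and the order of the exponent up to a logarithm on $\Z^4$. His proof rests on large deviation bounds for first passage percolation. We give a short proof that needs no first passage percolation, renormalization or decoupling. It applies to the same class of transient graphs, and on $\Z^4$ it closes the logarithmic gap.
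\end{abstract}

\section{Introduction}

Random interlacements, introduced by Sznitman \cite{Sz}, are a Poisson cloud of doubly infinite random walk trajectories on $\Z^d$, $d\geq3$. The set $\I^u$ of vertices that they visit at level $u>0$ satisfies
\[
\P(\I^u\cap A=\varnothing)=\exp(-u\capa(A))\quad\text{for every finite }A\subset\Z^d.
\]
This set is almost surely connected. Renormalization arguments such as those of \cite{DPR1,DPR2} require more, namely that nearby points of $\I^u$ are connected within a ball of comparable size. The main result of Prévost \cite[Theorem~1.1]{Pre} gives the probability that this fails. The purpose of this article is to prove that result by elementary means.

In this introduction we work on $\Z^d$, and $B(N)$ is the Euclidean ball of radius $N$ around the origin. Capacity is normalized as in \cite{Sz}, so that the Green function of $\Z^3$ is asymptotic to $3/(2\pi|x|)$. This is also the asymptotic from which the constant $\pi/3$ is computed in \cite{Pre}.

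\subsection{Local uniqueness for random interlacements}

Let $\LU_{u,N}$ be the event that $\I^u\cap B(N)$ is contained in a single connected component of $\I^u\cap B(2N)$, or is empty. Ráth and Sapozhnikov \cite[Proposition~1]{RS} showed that $\P(\LU_{u,N}^c)$ decays at least stretched exponentially in $N$ for fixed $u$. Drewitz, Prévost and Rodriguez \cite[Theorem~5.1]{DPR1} proved such a bound in dimensions three and four in terms of $uN^{d-2}$, with a logarithmic correction when $d=4$. The sharp form is as follows.

\begin{The}\label{the:main}
For each $\eta\in(0,1)$ there are constants $c,C\in(0,\infty)$ such that the following holds for all $N\geq1$ and $u\in(0,1/2]$. On $\Z^3$, if $uN\geq C$, then
\begin{equation}\label{eq:main3}
\exp\Big(-\frac{(1+\eta)\pi uN}{3\log(uN)}\Big)\leq\P(\LU_{u,N}^c)\leq\exp\Big(-\frac{(1-\eta)\pi uN}{3\log(uN)}\Big).
\end{equation}
On $\Z^4$, if $\sqrt uN\geq C\log(1/u)$, then
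\begin{equation}\label{eq:main4}
\exp\Big(-\frac{C\sqrt uN}{\sqrt{\log(1/u)}}\Big)\leq\P(\LU_{u,N}^c)\leq\exp\Big(-\frac{c\sqrt uN}{\sqrt{\log(1/u)}}\Big).
\end{equation}
\end{The}

Theorem~\ref{the:main} contains \cite[Theorem~1.1]{Pre}. The two statements agree on $\Z^3$. On $\Z^4$ the lower and upper bounds of \cite{Pre} are $\exp(-C\sqrt uN)$ and $\exp(-c\sqrt uN/\log(1/u))$, and \eqref{eq:main4} improves both. Removing this logarithmic gap is one of the questions raised in \cite[Remark~6.5]{Pre}. The extension to general graphs, \cite[Theorem~6.4]{Pre}, is obtained by the same argument in Theorem~\ref{the:general} below.

The proof in \cite{Pre} first establishes a large deviation bound for first passage percolation on interlacements. This involves exponential moments of occupation times, a soft local time coupling, a multiscale coarse-graining of paths, and a second renormalization for an a priori estimate. None of these appears here. The first passage percolation theorems of \cite{Pre} have other applications, and we neither use nor reprove them.

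\subsection{Capacity of random walk}

Write $\Xb_U$ for the set of vertices visited by a simple random walk $X$ before it leaves $U$. In \cite{Pre}, first passage percolation enters the proof of local uniqueness through the lower tail of $\capa(\Xb_{B(N)})$. We estimate this tail directly.

\begin{The}\label{the:capintro}
For each $\eta\in(0,1)$ there are constants $c,C\in(0,\infty)$ such that, for all $N\geq1$ and integers $n\in[C,N/C]$, with $\P_0$-probability at least $1-e^{-n}$,
\[
\capa(\Xb_{B(N)})\geq\frac{(1-\eta)\pi N}{3\log n}\ \text{ on }\Z^3,\qquad
\capa(\Xb_{B(N)})\geq\frac{cN^2}{n\log(N/n)}\ \text{ on }\Z^4.
\]
\end{The}

This takes the place of the upper bounds in \cite[Theorems~1.2 and~6.2]{Pre}, and saves one logarithm in dimension four. Its proof does not involve interlacements.

\subsection{Sketch of the proofs}

For Theorem~\ref{the:capintro}, divide $B(N)$ into $n$ concentric shells and keep a short piece of the walk in each. By the strong Markov property, almost all of these pieces have typical capacity, except with probability $e^{-n}$. The sum of their normalized equilibrium measures then has small energy. This energy computation is the one used for porous tubes in \cite{GRS} and \cite[Lemma~2.1]{Pre}. The point is to apply it to pieces of the walk itself. No union bound over their locations is then needed, so there is no entropy to control.

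For the upper bound in Theorem~\ref{the:main}, we regard the level $u$ as time. Trajectories hit a set $A$ at rate $\capa(A)$. Starting from two given sets, we attach trajectories one after another until the sets are joined. Only the first trajectory attached to each set is slow to arrive, so the total waiting time has an exponential tail governed by the smaller of the two capacities. The Mecke formula lets us apply this to the excursions of the interlacement itself. Increasing the capacity of a cluster with fresh trajectories is an idea of \cite{RS}. That a first trajectory of typical capacity preserves the sharp constant was observed in \cite[Section~6]{Pre}. Our waiting times replace the splitting of $\I^u$ into independent layers in these two papers.

For the lower bound we use a thin tube, as do \cite[Proposition~6.1]{DPR1} and \cite{Pre}. We ask only that the wall of the tube be vacant and that two small balls, one on each side of the wall, be visited. The cost of this is read off from capacities.

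\subsection{Outline of the rest of the article}

Section~\ref{sec:prelim} describes the class of graphs and collects standard facts. Theorem~\ref{the:capintro} is proved in Section~\ref{sec:cap} and Theorem~\ref{the:main} in Section~\ref{sec:lu}, each after its version for general graphs.

The letters $c,C$ denote positive finite constants whose values may change between occurrences, while numbered constants are fixed. They may depend on the graph and on the parameters $\eta,\eps,\xi,u_0$, but never on $u$, $N$, $n$, $r$, or the vertices and sets involved. A quantity is called large if it exceeds such a constant.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be an infinite, connected, locally finite graph with symmetric edge weights $\lambda_{x,y}$, and put $\lambda_x=\sum_y\lambda_{x,y}$. Under $\P_x$ the walk $X$ starts at $x$ and jumps from $y$ to $z$ with probability $\lambda_{y,z}/\lambda_y$. We write $H_A$ for its entrance time in $A$ and $T_U$ for its exit time from $U$, so that $\Xb_U=\{X_k:k<T_U\}$. Let
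\[
g_U(x,y)=\frac1{\lambda_y}\sum_{k\geq0}\P_x(X_k=y,\ k<T_U),\qquad g=g_G.
\]
The graph carries a metric $d$, with closed balls $B(x,r)$. We assume that for some exponents $0<\nu\leq\alpha-2$, all $x,y\in G$ and all $r\geq1$,
\begin{equation}\label{eq:ass}
\begin{gathered}
c\leq\lambda_x\leq C,\qquad d(x,y)\leq C\text{ if $x$ and $y$ are neighbors},\\
cr^\alpha\leq|B(x,r)|\leq Cr^\alpha,\qquad c\leq g(x,y)(1+d(x,y))^\nu\leq C.
\end{gathered}
\end{equation}
Fix constants $0<g_-\leq g_+<\infty$ such that, uniformly as $d(x,y)\to\infty$,
\begin{equation}\label{eq:gpm}
g_--o(1)\leq g(x,y)d(x,y)^\nu\leq g_++o(1).
\end{equation}
For the lower bounds only, we also assume that there is a map $\gamma:[0,\infty)\to G$ with
\begin{equation}\label{eq:ray}
\big|d(\gamma(s),\gamma(t))-|s-t|\big|\leq C\quad\text{for all }s,t\geq0.
\end{equation}
All graphs considered in \cite{Pre} satisfy these conditions; for the first line of \eqref{eq:ass}, see \cite[Lemma~2.3]{DPR2}. On $\Z^d$ we take the Euclidean metric and the weights $1/(2d)$. Then $\alpha=d$ and $\nu=d-2$, and one can take $g_\pm=3/(2\pi)$ when $d=3$ \cite[Theorem~1.5.4]{Law}.

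When $\alpha\geq2\nu$, define
\[
L(r)=\begin{cases}1&\text{if }\alpha>2\nu,\\ \log(e+r)&\text{if }\alpha=2\nu,\end{cases}
\qquad\qquad\kappa(r)=\frac{r^\nu}{L(r)}.
\]
Thus $\kappa(r)=r$ on $\Z^3$ and $\kappa(r)=r^2/\log(e+r)$ on $\Z^4$. Note that $\alpha=2\nu$ forces $\nu\geq2$. Summing \eqref{eq:ass} over dyadic annuli around $x$ gives, for all $x,z\in G$ and $r\geq1$,
\begin{equation}\label{eq:sums}
\sum_{y\in B(z,r)}g(x,y)\leq Cr^{\alpha-\nu}
\quad\text{and, if }\alpha\geq2\nu,\quad
\sum_{y\in B(z,r)}g(x,y)^2\leq Cr^{\alpha-2\nu}L(r).
\end{equation}

We need a few facts from potential theory, for which see \cite[Chapter~1]{SzBook}. The equilibrium measure of a finite set $A$ is $e_A(x)=\lambda_x\P_x(X_k\notin A\text{ for all }k\geq1)$, $x\in A$. Its total mass $\capa(A)$ is increasing and subadditive in $A$. Decomposing at the last visit to $A$ gives, for finite $U\supset A$,
\begin{equation}\label{eq:hit}
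\begin{gathered}
h_A(x):=\P_x(H_A<\infty)=\sum_yg(x,y)e_A(y),\\
\P_x(H_A<T_U)\geq\capa(A)\min_{y\in A}g_U(x,y).
\end{gathered}
\end{equation}
The energy $\En(\mu)=\sum_{x,y}\mu(x)g(x,y)\mu(y)$ is a positive definite quadratic form. For a nonzero measure $\mu$ on $A$, expanding $\En(\mu-e_A)\geq0$ and then optimizing over multiples of $\mu$ yields
\begin{equation}\label{eq:var}
\capa(A)\geq2\mu(A)-\En(\mu)\qquad\text{and}\qquad\capa(A)\geq\mu(A)^2/\En(\mu).
\end{equation}
By \eqref{eq:sums}--\eqref{eq:var}, we have $cr^\nu\leq\capa(B(x,r))\leq Cr^\nu$ for $r\geq1$.

\begin{Lemma}\label{lem:incr}
Let $S,A$ be finite sets and $q\geq0$. If $h_S\leq1-q$ on $A$, then
\[
\capa(S\cup A)\geq\capa(S)+q^2\capa(A).
\]
\end{Lemma}

\begin{proof}
For $\mu=e_S+qe_A$, the first bound in \eqref{eq:var} reads
\[
\capa(S\cup A)\geq\capa(S)+2q\sum_xe_A(x)(1-h_S(x))-q^2\capa(A).\qedhere
\]
\end{proof}

The next lemma is the usual chaining estimate.

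\begin{Lemma}\label{lem:chain}
There is a constant $K\geq3$ such that the following holds for all $r\geq1$.
\begin{enumerate}
\item[(i)] For all $x\in G$ and $y,z\in B(x,2r)$, we have $g_{B(x,Kr)}(y,z)\geq cr^{-\nu}$.
\item[(ii)] If $d(x_{i-1},x_i)\leq r$ for $1\leq i\leq k$, and $U$ contains all the balls $B(x_i,Kr)$, then $\P_y(H_{B(x_k,r)}<T_U)\geq c^k$ for all $y\in B(x_0,r)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The quantity in (i) equals $g(y,z)-\E_y[g(X_{T_{B(x,Kr)}},z)]$, which is at least $c(5r)^{-\nu}-C((K-2)r)^{-\nu}$. This proves (i) for large $K$. By (i) and \eqref{eq:hit}, a walk started in $B(x_{i-1},r)$ enters $B(x_i,r)$ before leaving $U$ with probability at least $c$. The strong Markov property gives (ii).
\end{proof}

Finally, we recall the interlacement process \cite{Sz,Tei}. It is a Poisson process of pairs (trajectory, label) with intensity $Q\otimes\mathrm du$, where labels lie in $(0,\infty)$ and $Q$ is a $\sigma$-finite measure on doubly infinite transient paths modulo time-shift. We use one property of $Q$. For every finite set $A$,
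\begin{equation}\label{eq:Q}
\begin{gathered}
\text{under $Q$ restricted to the trajectories that hit $A$, the path from the}\\
\text{first visit to $A$ onwards is distributed according to }\textstyle\sum_xe_A(x)\P_x.
\end{gathered}
\end{equation}
Let $\omega_u$ be the collection of trajectories with label at most $u$, and $\I^u$ the union of their ranges. The Mecke formula \cite[Chapter~4]{LP} states that, for measurable $f\geq0$,
\begin{equation}\label{eq:mecke}
\E\sum_{\substack{w_1,\dots,w_j\in\omega_u\\ \text{distinct}}}f\big(w_1,\dots,w_j,\omega_u\setminus\{w_1,\dots,w_j\}\big)
=u^j\int\E[f(w_1,\dots,w_j,\omega_u)]\,\mathrm dQ^{\otimes j}.
\end{equation}

\section{Capacity of random walk}\label{sec:cap}

Throughout this section $\alpha\geq2\nu$. We first check that a walk which travels a distance $r$ typically has capacity at least of order $\kappa(r)$. Estimates of this kind are well known, see \cite{RS} and \cite[Lemma~5.3]{DPR1}. We include the proof because we need a version that counts only the part of the range in a prescribed set $D$.

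\begin{Lemma}\label{lem:typical}
\begin{enumerate}
\item[(i)] For each $a>0$ there is $p_a>0$ with the following property. If $D$ lies in a ball of radius $r\geq1$ and $\sum_{y\in D}g_U(x,y)\geq ar^{\alpha-\nu}$, then
\[
\P_x\big(\capa(\Xb_U\cap D)\geq p_a\kappa(r)\big)\geq p_a.
\]
\item[(ii)] For each $\eps>0$ there is $\delta>0$ such that $\P_x\big(\capa(\Xb_{B(x,r)})<\delta\kappa(r)\big)\leq\eps$ for all $x\in G$ and all large $r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For $y\in D$ let $\mu(y)=\lambda_y^{-1}|\{k<T_U:X_k=y\}|$. This is a measure on $\Xb_U\cap D$ with $\E_x[\mu(D)]\geq ar^{\alpha-\nu}$. The Markov property gives $\E_x[\mu(y)\mu(z)]\leq(g(x,y)+g(x,z))g(y,z)$. Hence, by \eqref{eq:sums},
\[
\E_x[\mu(D)^2]\leq Cr^{2(\alpha-\nu)},\qquad\E_x[\En(\mu)]\leq Cr^{2(\alpha-\nu)}/\kappa(r).
\]
By the Paley--Zygmund inequality, $\mu(D)\geq ar^{\alpha-\nu}/2$ with probability at least $p=a^2/(4C)$. By Markov's inequality, $\En(\mu)$ exceeds $2/p$ times its mean with probability at most $p/2$. The claim follows from \eqref{eq:var}.

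(ii) Fix an integer $k$ and let $s=r/(2kK)$. Consider $k$ consecutive pieces of the walk, each run until it leaves the ball of radius $Ks$ around its own starting point. For large $r$ they are all completed before $T_{B(x,r)}$. By Lemma~\ref{lem:chain}(i), part (i) applies to a piece started at $y$, with $D=B(y,s)$ and a constant $a$ that does not depend on $k$. So, with probability at least $1-(1-p_a)^k$, some piece has capacity at least $p_a\kappa(s)\geq p_a(2kK)^{-\nu}\kappa(r)$. Now take $k$ large.
\end{proof}

\begin{The}\label{the:cap}
For each $\eps\in(0,1)$ there are $c,C$ such that, for all $x\in G$, $N\geq1$ and integers $n\in[C,N/C]$,
\[
\P_x\big(\capa(\Xb_{B(x,N)})<\Phi(N,n)\big)\leq e^{-n},
\quad\text{where}\quad
\Phi(N,n)=\begin{cases}
cN^\nu&\text{if }\nu<1,\\[2pt]
\dfrac{(1-\eps)N}{2g_+\log n}&\text{if }\nu=1,\\[8pt]
cn\kappa(N/n)&\text{if }\nu>1.
\end{cases}
\]
\end{The}

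\begin{proof}
Let $r=N/n$, so that both $n$ and $r$ are large. For $0\leq i<n$, let $\sigma_i$ be the first time at which $d(x,X)\geq ir$. Let $S_i$ be the set visited from time $\sigma_i$ until the walk leaves $B(X_{\sigma_i},r/4)$, exit point excluded. During this piece, exit point included, $|d(x,X)-ir|\leq r/3$. Hence the pieces occupy disjoint time intervals before $T_{B(x,N)}$, and
\begin{equation}\label{eq:spacing}
d(S_i,S_j)\geq(|i-j|-\tfrac23)r.
\end{equation}

Call $i$ bad if $\capa(S_i)<\delta\kappa(r)$, and good otherwise. By Lemma~\ref{lem:typical}(ii) we can choose $\delta$ so that, given the walk up to time $\sigma_i$, the index $i$ is bad with probability at most $p=(2e)^{-2/\eps}$. The probability that $\eps n/2$ or more indices are bad is then at most $2^np^{\eps n/2}=e^{-n}$.

Suppose now that there are $m\geq(1-\eps/2)n$ good indices, and let $\mu=\sum_{i\text{ good}}e_{S_i}/\capa(S_i)$. The $i$-th summand has mass $1$ and energy $1/\capa(S_i)$. Writing $\bar g(s)=\sup\{g(y,z):d(y,z)\geq s\}$, we get from \eqref{eq:spacing} that $\En(\mu)\leq m\Gamma$, where
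\[
\Gamma=\frac1{\delta\kappa(r)}+2\sum_{k=1}^n\bar g\big((k-\tfrac23)r\big)\leq
\begin{cases}
Cn^{1-\nu}r^{-\nu}&\text{if }\nu<1,\\
(1+\eps/2)\,2g_+r^{-1}\log n&\text{if }\nu=1,\\
C/\kappa(r)&\text{if }\nu>1.
\end{cases}
\]
Here we used \eqref{eq:gpm} and the fact that $n$ and $r$ are large. By \eqref{eq:var}, $\capa(\Xb_{B(x,N)})\geq m/\Gamma\geq\Phi(N,n)$.
\end{proof}

Theorem~\ref{the:capintro} is the case $G=\Z^3$ or $\Z^4$, since $1/(2g_+)=\pi/3$ on $\Z^3$.

\section{Local uniqueness}\label{sec:lu}

Let $\LU_{u,N,\xi}(o)$ be the event that any two vertices of $\I^u\cap B(o,N)$ are connected in $\I^u\cap B(o,\xi N)$. Let $\xi_0$ be the infimum of those $\xi\geq1$ for which $B(o,N)$ lies in one connected component of $B(o,\xi N)$, for all $o\in G$ and all large $N$. On $\Z^d$ we have $\xi_0=1$. For $t\geq e$ put
\[
F_\nu(t)=\begin{cases}t^\nu&\text{if }\nu<1,\\ t/\log t&\text{if }\nu=1,\\ t&\text{if }\nu>1,\end{cases}
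\qquad
\beta_\nu=\begin{cases}\dfrac{\cos(\pi\nu/2)}\pi\displaystyle\int_0^1(s(1-s))^{\frac{\nu-1}2}\mathrm ds&\text{if }\nu<1,\\[8pt] 1/2&\text{if }\nu=1.\end{cases}
\]

\begin{The}\label{the:general}
Fix $\eta\in(0,1)$, $u_0>0$ and $\xi>\xi_0$. There are $c_*,C_*,C\in(0,\infty)$ such that the following holds for all $u\in(0,u_0]$.
\begin{enumerate}
\item[(i)] Assume $\alpha\geq2\nu$ and let $R=(L(1/u)/u)^{1/\nu}$. If $N\geq CR\log(2L(1/u))$, then
\[
\sup_{o\in G}\P\big(\LU_{u,N,\xi}(o)^c\big)\leq\exp\big(-c_*F_\nu(N/R)\big).
\]
When $\nu=1$ one can take $c_*=(1-\eta)(\xi-1)/(2g_+)$.
\item[(ii)] Assume \eqref{eq:ray}. If $uN^\nu\geq C$, then
\[
\sup_{o\in G}\P\big(\LU_{u,N,\xi}(o)^c\big)\geq\exp\big(-C_*F_\nu(u^{1/\nu}N)\big).
\]
When $\nu\leq1$ one can take $C_*=(1+\eta)(\xi-1)^\nu\beta_\nu/g_-$.
\end{enumerate}
\end{The}

\begin{Rk}
If $\alpha>2\nu$, then $R=u^{-1/\nu}$ and this is \cite[Theorem~6.4]{Pre}, with the same explicit constants. If $\alpha=2\nu$, then (i) replaces the logarithm in the exponent of that theorem by its $\nu$-th root. It applies in particular when $u\leq u_0/2$ and $u^{1/\nu}N\geq C\log(u_0/u)$, which is the range where the exponent in \cite{Pre} is large. (The hypothesis is printed there as $uN^\nu\geq C\log(u_0/u)^{1/\nu}$. We read the last power as $\nu$, in agreement with \cite[Theorem~1.1]{Pre}.)
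\end{Rk}

\subsection{Joining two sets}

In this subsection and the next, $\alpha\geq2\nu$ and $N$ is large. Fix $o\in G$ and $\eps\in(0,1/4)$ with $\xi-2\eps>\xi_0$. Put
\[
B=B(o,N),\qquad B'=B(o,(\xi-2\eps)N),\qquad U=B(o,\xi N),
\]
and let $V$ be the connected component of $B(o,(\xi-\eps)N)$ that contains $B$. Then
\begin{equation}\label{eq:gU}
g_U(y,z)\geq cN^{-\nu}\quad\text{for all }y,z\in V.
\end{equation}
Indeed, let $r=\eps N/K$ and take a shortest sequence $y=x_0,\dots,x_k=z$ in $V$ with steps of length at most $r$. The balls $B(x_{2i},r/2)$ are disjoint subsets of $U$, so $k\leq C$ by \eqref{eq:ass}. Now use Lemma~\ref{lem:chain}(ii) to reach $B(z,r)$, and then Lemma~\ref{lem:chain}(i).

We say that a collection of trajectories \emph{joins} two sets $A,A'\subset U$ if there is a path in $U$ from $A$ to $A'$, each vertex of which lies in $A\cup A'$ or on one of the trajectories.

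\begin{Lemma}\label{lem:join}
There is $c_1>0$ with the following property. Let $A,A'\subset B'$ be connected sets that meet $B$, and let $0<\theta\leq\min\{\capa(A),\capa(A'),c_1\kappa(N)\}$. Then for all $u>0$,
\[
\P(\omega_u\text{ does not join $A$ and $A'$})\leq CL(N)e^{-(1-2\eps)\theta u}.
\]
\end{Lemma}

\begin{proof}
Reveal the trajectories that hit $U$ in the order of their labels, and view the label as time. Suppose that at some stopping time we have chosen a set $S\subset U$, and an event for the walk whose $\P_y$-probability is at least $p$ for every $y\in S$. We wait for the next trajectory that hits $S$ and, from its first visit to $S$ onwards, realizes this event. By \eqref{eq:Q} and the strong Markov property of the Poisson process, the waiting time is conditionally exponential, with rate at least $p\capa(S)$. We use this repeatedly, writing $\kappa=\kappa(N)$ and letting $\delta>0$ be a small enough constant.

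\emph{Step 1.} Wait for a trajectory that hits $A$, at $y$ say, and for which $S=\Xb_{B(y,\eps N)}$ has capacity at least $\delta\kappa$. By Lemma~\ref{lem:typical}(ii), the rate is at least $(1-\eps)\theta$. Then do the same for $A'$, obtaining a set $S'$. Both $S$ and $S'$ lie in $V$.

\emph{Step 2.} We enlarge $S$ until its capacity exceeds $c_2N^\nu$, for a small constant $c_2$. As long as $\capa(S)\leq c_2N^\nu$, \eqref{eq:sums} and \eqref{eq:hit} give
\[
\sum_{y\in B}h_S(y)\leq CN^{\alpha-\nu}\capa(S)\leq|B|/4.
\]
Hence $D=\{y\in B:h_S(y)\leq1/2\}$ contains at least half of $B$. By \eqref{eq:gU} and Lemma~\ref{lem:typical}(i), a walk started in $V$ satisfies $\capa(\Xb_U\cap D)\geq4\delta\kappa$ with probability at least $c$. Wait for a trajectory that hits $S$ and then does this, and add $\Xb_U\cap D$ to $S$. The new set still lies in $V$, and by Lemma~\ref{lem:incr} its capacity has grown by at least $\delta\kappa$.

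The $k$-th such round therefore starts with $\capa(S)\geq k\delta\kappa$. Its rate is at least $ck\kappa$, and there are at most $m=\lfloor c_2L(N)/\delta\rfloor$ rounds.

\emph{Step 3.} Now $\capa(S)>c_2N^\nu$. By \eqref{eq:hit} and \eqref{eq:gU}, a walk started in $S'$ hits $S$ before leaving $U$ with probability at least $c$. Wait for a trajectory that hits $S'$ and then does this. The rate is at least $c\kappa$.

\smallskip
The revealed trajectories connect every vertex of $S$ to $A$, and every vertex of $S'$ to $A'$, inside $U$. So $A$ and $A'$ are joined at the time $\tau$ when Step~3 ends. For $c_1$ small, the rate is at least $(k+1)\theta$ in the $k$-th round of Step~2, and at least $2\theta$ in Step~3. An exponential variable $W$ of rate $\rho>t$ has $\E[e^{tW}]=\rho/(\rho-t)$. Successive conditioning thus gives
\[
\E\big[e^{(1-2\eps)\theta\tau}\big]\leq\eps^{-2}\cdot\prod_{k=1}^m\frac{k+1}k\cdot2=2\eps^{-2}(m+1)\leq CL(N).
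\]
Markov's inequality now bounds $\P(\tau>u)$ as claimed.
\end{proof}

When $\alpha>2\nu$, for instance on $\Z^3$, Step~2 can be omitted, since $S$ has capacity of order $N^\nu$ after Step~1.

\subsection{Proof of Theorem~\ref{the:general}(i)}

Split each trajectory into its successive \emph{excursions}. An excursion begins when the trajectory enters $B$, and ends just before it next leaves $B'$. The range of an excursion is a connected subset of $B'$ that meets $B$, and these ranges cover $\I^u\cap B$. Let $J$ denote the number of excursions of a trajectory or of a walk. Put $N'=(\xi-1-2\eps)N$, so that $B(y,N')\subset B'$ for all $y\in B$.

Given the past, each excursion has expected duration at least $cN^{\alpha-\nu}$, by Lemma~\ref{lem:chain}(i) with $r=N'/K$. The expected total time in $B'$ is at most $CN^{\alpha-\nu}$, by \eqref{eq:sums}. Hence $\sup_y\E_y[J]\leq C$. Since $J^2\leq2\sum_{j=1}^J(J-j+1)$, the strong Markov property at the start of each excursion also gives $\sup_y\E_y[J^2]\leq C$. By \eqref{eq:Q},
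\begin{equation}\label{eq:J}
\int J\,\mathrm dQ\leq\int J^2\,\mathrm dQ\leq C\capa(B)\leq CN^\nu.
\end{equation}

Let $M=N/R$, which is large, and note that $uN^\nu=L(1/u)M^\nu\geq1$. Since $R\geq u_0^{-1/\nu}$, we can choose $c_3>0$ so that Theorem~\ref{the:cap} applies to $N'$ and $n=\lfloor c_3M\rfloor$. Set
\[
\theta=\min\{\Phi(N',n),c_1\kappa(N)\},
\]
and call an excursion \emph{thin} if its range has capacity less than $\theta$. Given the past, an excursion is thin with probability at most $e^{-n}$. By \eqref{eq:J}, the expected number of thin excursions in $\omega_u$ is at most $CuN^\nu e^{-n}$.

Suppose that local uniqueness fails and no excursion is thin. Then there are $w,w'\in\omega_u$, possibly equal, with a non-thin excursion of each, whose ranges are not joined by $\omega_u\setminus\{w,w'\}$. Apply \eqref{eq:mecke}, with $j=1$ for $w=w'$ and $j=2$ for $w\neq w'$, and then Lemma~\ref{lem:join}. The expected number of such pairs of excursions is at most
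\[
\Big(u\int J^2\,\mathrm dQ+\Big(u\int J\,\mathrm dQ\Big)^2\Big)\,CL(N)e^{-(1-2\eps)\theta u}.
\]
Altogether,
\begin{equation}\label{eq:upper}
\P\big(\LU_{u,N,\xi}(o)^c\big)\leq C(uN^\nu)^2L(N)\big(e^{-n}+e^{-(1-2\eps)\theta u}\big).
\end{equation}

It remains to evaluate the right-hand side. If $\nu\leq1$, then $u\kappa(N)=uN^\nu=M^\nu$. So $\theta u\geq cM^\nu$ when $\nu<1$, and when $\nu=1$,
\[
\theta u\geq(1-2\eps)\,\frac{\xi-1-2\eps}{2g_+}\cdot\frac M{\log M}.
\]
In both cases $n/F_\nu(M)\to\infty$ as $M\to\infty$. If $\nu>1$, we use that $u\kappa(R)=L(1/u)/L(R)\geq c$ and $L(N)\leq CL(R)\log M$. These give $u\Phi(N',n)\geq cM$ and $u\kappa(N)\geq cM^\nu/\log M\geq cM$, so that $\min\{n,\theta u\}\geq cM$.

Finally, the prefactor in \eqref{eq:upper} is at most $CL(1/u)^3M^{2\nu+1}$. Its logarithm is an arbitrarily small multiple of $F_\nu(M)$ once $M\geq C\log(2L(1/u))$ with $C$ large; recall that $L=1$ unless $\nu\geq2$. Choosing $\eps$ small in terms of $\eta$ and $\xi$ completes the proof.\qed

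\subsection{Proof of Theorem~\ref{the:general}(ii)}\label{sec:lower}

By \eqref{eq:ass} and \eqref{eq:hit}, there is a constant $b>\xi+1$ such that
\begin{equation}\label{eq:escape}
h_{B(x,\xi N)}\leq1/2\ \text{ outside }B(x,(b-1)N),\quad\text{for all }x\in G\text{ and }N\geq1.
\end{equation}
Shift the parameter in \eqref{eq:ray} so that $\gamma$ is defined on $[-bN,\infty)$, and let $o=\gamma(0)$ and $U=B(o,\xi N)$. We write $N=nr$, where
\[
n=\frac{uN^\nu}{(\log(uN^\nu))^2}\ \text{ if }\nu\leq1,\qquad r=Cu^{-1/\nu}\ \text{ with $C$ large if }\nu>1.
\]
In both cases, if $uN^\nu$ is large, then $n$ and $r$ are large and $ur^\nu\geq1$. Define a tube, its wall inside $U$, and two balls:
\begin{gather*}
\mathcal T=\bigcup_{t\geq N-2r}B(\gamma(t),Kr),\qquad
\Sigma=\{y\in U\setminus\mathcal T:y\text{ has a neighbor in }\mathcal T\},\\
D_1=B(\gamma(N-2r),r),\qquad D_2=B(o,r).
\end{gather*}
Both balls lie in $B(o,N)$. The first is inside $\mathcal T$ and the second is outside, so every path in $U$ from $D_1$ to $D_2$ meets $\Sigma$.

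Apply Lemma~\ref{lem:chain}(ii) to points of $\gamma$ with parameter steps at most $r/2$. With probability at least $e^{-Cn}$, a walk started in $D_1$ follows $\gamma$ forwards to $B(\gamma(bN),r)$ without touching $\Sigma$. Likewise, a walk started in $D_2$ follows $\gamma$ backwards to $B(\gamma(-bN),r)$. Together with \eqref{eq:escape}, this shows that $1-h_\Sigma\geq e^{-Cn}$ on $D_1\cup D_2$. By Lemma~\ref{lem:incr}, for $i=1,2$,
\[
Q(\text{hit $D_i$ but not $\Sigma$})=\capa(\Sigma\cup D_i)-\capa(\Sigma)\geq e^{-Cn}r^\nu\geq e^{-Cn}/u.
\]
Consider the following three events:
\begin{itemize}
\item no trajectory of $\omega_u$ hits $\Sigma$;
\item some trajectory with label in $(0,u/2]$ hits $D_1$ but not $\Sigma$;
\item some trajectory with label in $(u/2,u]$ hits $D_2$ but not $\Sigma$.
\end{itemize}
They concern disjoint parts of the Poisson process, so they are independent. If all three occur, local uniqueness fails. Hence
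\begin{equation}\label{eq:lower}
\P\big(\LU_{u,N,\xi}(o)^c\big)\geq\exp\big(-u\capa(\Sigma)-Cn\big).
\end{equation}

Every point of $\Sigma$ is within distance $Cr$ of $\gamma([N,\xi N])$. So $\Sigma$ is covered by $Cn$ balls of radius $Cr$, and $\capa(\Sigma)\leq Cnr^\nu$. This finishes the proof when $\nu>1$.

Let now $\nu\leq1$, $\eps\in(0,1)$ and $\ell=(\xi-1)N$. What remains is the standard upper bound on the capacity of a tube; compare \cite[Lemma~2.1]{Pre}. By \eqref{eq:ass} and \eqref{eq:gpm}, we have $g(y,z)\geq(1-\eps)g_-(d(y,z)+C)^{-\nu}$ for all $y,z\in G$. Integrate the inequality $1\geq h_\Sigma(\gamma(N+t\ell))$ against a function $f\geq0$ supported in $[-\eps,1+\eps]$. By \eqref{eq:hit},
\begin{equation}\label{eq:tube}
\int f(t)\,\mathrm dt\geq\capa(\Sigma)\,(1-\eps)g_-\ell^{-\nu}\min_{s\in[0,1]}\int\frac{f(t)\,\mathrm dt}{(|s-t|+C/n)^\nu}.
\end{equation}
If $\nu=1$, take $f=1_{[-\eps,1+\eps]}$. The minimum is then at least $2\log n-C$. If $\nu<1$, take $f(t)=(t(1-t))^{(\nu-1)/2}$ on $(0,1)$. This is the Riesz equilibrium density of the interval, and it satisfies the classical identity $\int_0^1f(t)|s-t|^{-\nu}\mathrm dt=\pi/\cos(\pi\nu/2)$ for all $s\in[0,1]$; see \cite[Section~II.3.13 and Appendix]{Lan}. By Dini's theorem, the minimum in \eqref{eq:tube} tends to this value as $n\to\infty$. In both cases, as $uN^\nu\to\infty$,
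\[
u\capa(\Sigma)\leq\Big(\frac{1+2\eps}{1-\eps}+o(1)\Big)\frac{(\xi-1)^\nu\beta_\nu}{g_-}F_\nu(u^{1/\nu}N)
\qquad\text{and}\qquad n=o\big(F_\nu(u^{1/\nu}N)\big).
\]
Insert this in \eqref{eq:lower} and take $\eps$ small.\qed

\subsection{Proof of Theorem~\ref{the:main}}

Apply Theorem~\ref{the:general} with $\xi=2$ and $u_0=1/2$. By translation invariance the center $o$ plays no role. On $\Z^3$ we have $R=1/u$ and $1/(2g_\pm)=\pi/3$, which gives \eqref{eq:main3}. On $\Z^4$ we have $R=\sqrt{\log(e+1/u)/u}$. The condition $\sqrt uN\geq C\log(1/u)$ makes $N/R$ at least a large multiple of $\sqrt{L(1/u)}$, and hence of $\log(2L(1/u))$. We obtain the upper bound in \eqref{eq:main4} and the lower bound $\exp(-C\sqrt uN)$. At this point all of \cite[Theorem~1.1]{Pre} has been proved.

It remains to improve the lower bound on $\Z^4$ to $e^{-CN/R}$. To do so we vacate only the neighborhood of one trajectory, instead of the wall of a tube. We use one more published fact: on $\Z^4$,
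\[
\E_0[\capa(\{X_0,\dots,X_k\})]\leq Ck/\log k\quad\text{for }k\geq2,
\]
see \cite[Corollary~1.4]{ASS}. Let $r=\lceil CR\rceil$ with $C$ large, so that $r^2/\log r$ is at most a constant times $1/u$. By the central limit theorem and Markov's inequality, whenever $|y-z|\leq2r$,
\begin{equation}\label{eq:block}
\P_y\big(X_{r^2}\in B(z,r),\ \capa(\{X_0,\dots,X_{r^2}\})\leq C/u\big)\geq c.
\end{equation}

Let $U=B(2N)$ and $v=1/\capa(U)\leq u/2$. With probability $1/e$, exactly one trajectory with label at most $v$ hits $U$. Given this, its trace in $U$ is that of a walk $X$ started at a random point of $U$. Let $\Sigma$ be the set of vertices within distance $1$ of this trace; it is a union of nine translates of the trace.

Choose a sequence of at most $CN/R$ points, with steps of length at most $r$, that leads from $X_0$ through the origin to a point outside $B(bN)$. Apply \eqref{eq:block} along this sequence, and then \eqref{eq:escape}. By subadditivity of capacity, with probability at least $e^{-CN/R}$ the walk visits $B(r)\subset B(N)$ and $u\capa(\Sigma)\leq C_1N/R$.

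The trajectories with labels in $(v,u]$ are independent of $X$. On the event just described, they miss $\Sigma$ and hit $B(N)$ with conditional probability at least
\[
e^{-u\capa(\Sigma)}-e^{-(u/2)\capa(B(N))}\geq e^{-C_1N/R}-e^{-c(N/R)^2}\geq\tfrac12e^{-C_1N/R}.
\]
In that case $B(N)$ contains a vertex visited by $X$ and a vertex visited by another trajectory, and no path in $\I^u\cap U$ connects the two. Therefore $\P(\LU_{u,N}^c)\geq e^{-CN/R}$, which is the lower bound in \eqref{eq:main4}.\qed

\end{document}
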